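\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{{\varepsilon}}
\newcommand\dd{{\,\mathrm d}}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp stability exponent]{The sharp stability exponent for the inverse boundary value problem with partial measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the best exponent in the \emph{log} type stability estimate of Heck and Wang for the inverse potential problem in dimension $n\ge3$, where the inaccessible part of the boundary lies in a hyperplane or a sphere. For potentials bounded in $H^s$, $s>n/2$, an error $\delta$ in the partial Dirichlet-to-Neumann map causes an error of at most $C|\log\delta|^{-(s-n/2)}$ in $L^\infty$. This rate is attained by real potentials, even if the whole boundary is accessible. We also obtain sharp rates in Sobolev norms, for merely bounded potentials, and for conductivities.
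\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the rate of stability in the inverse boundary value problems for the Schr\"odinger and the conductivity equation in dimension $n\ge3$, when a part of the boundary is out of reach. With data on the whole boundary the problem goes back to Calder\'on \cite{C80}. Sylvester and Uhlmann \cite{SU87} proved uniqueness. Alessandrini \cite{A88} showed that, under a priori bounds, an error $\delta$ in the data causes an error of at most $C|\log\delta|^{-\sigma}$ in the coefficient, and Mandache \cite{M01} showed that the logarithm is unavoidable (see also \cite{KRS21}).

What remains is the value of $\sigma$. For $n=3$ and compactly supported potentials in $W^{m,1}$, Novikov \cite{N11} obtained $\sigma=m-3$ in the $L^\infty$ norm. For potentials in $H^s$, $s>n/2$, with compactly supported difference, Isakov, Nagayasu, Uhlmann and Wang \cite{INUW14} obtained $\sigma=2s-n$ in the $H^{-s}$ norm, which interpolates to $(s-n/2)^2/s$ in $L^\infty$. For $n=3$ and bounded potentials with compactly supported difference in $H^s$, Isaev and Novikov \cite{IN14} obtained $\sigma=2s/3$ in $L^2$. Analytic differences were recently studied in \cite{LST26}. In the other direction, Mandache's $C^m$ examples exclude $\sigma>m$ for complex potentials and $\sigma>m(2n-1)/n$ for real ones; see also \cite{I11}.

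These results all use full data. The partial data theorems of \cite{BU02} and \cite{KSU07} have been quantified with \emph{log-log} type estimates in \cite{HW06} and \cite{CDR16}. The recent preprints \cite{UW26} and \cite{O26} address uniqueness from a boundary patch. When the inaccessible part lies in a hyperplane or a sphere, Isakov \cite{I07} proved uniqueness by reflection, and Heck and Wang \cite{HW16} proved a \emph{log} type estimate in $L^\infty$ for potentials bounded in $H^s$, $s>n/2$. A frequency dependent version is given in \cite{CH17}. The exponent produced by the proof in \cite{HW16} is less than $1$, however large $s$ is. We show that the true exponent is $s-n/2$. To our knowledge, both the estimate with this exponent and the matching lower bound are new even for full data.

Let $\Omega\subset\R^n$, $n\ge3$, be a bounded Lipschitz domain and let $q\in L^\infty(\Omega)$, possibly complex valued. We always assume that $0$ is not a Dirichlet eigenvalue of $\Delta-q$. Then
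\begin{equation}\label{bvp}
(\Delta-q)u=0\quad\text{in }\Omega,\qquad u=f\quad\text{on }\partial\Omega
\end{equation}
is uniquely solvable in $H^1(\Omega)$ for $f\in H^{1/2}(\partial\Omega)$. The Dirichlet-to-Neumann map $\Lambda_qf=\partial_\nu u$ is defined by the bilinear formula
\[
\langle\Lambda_qf,v|_{\partial\Omega}\rangle=\int_\Omega(\nabla u\cdot\nabla v+quv)\dd x,\qquad v\in H^1(\Omega).
\]

The inaccessible part is $\Gamma_0=\partial\Omega\cap\Sigma$, where $\Sigma$ does not meet $\Omega$ and
\begin{itemize}
\item[(a)] $\Sigma$ is a hyperplane, or
\item[(b)] $\Sigma$ is a sphere and $\Gamma_0\ne\Sigma$.
\end{itemize}
The full data case $\Gamma_0=\emptyset$ is included. Put $\Gamma=\partial\Omega\setminus\Gamma_0$, and let $H_0^{1/2}(\Gamma)$ be the closure in $H^{1/2}(\partial\Omega)$ of the functions supported in $\Gamma$. The partial map $\Lambda_{q,\Gamma}$ is $\Lambda_q$ regarded as an operator from $H_0^{1/2}(\Gamma)$ to its dual, and $\|\cdot\|_*$ is the corresponding operator norm. Our main result is the following.

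\begin{thm}\label{main}
Let $\Omega$ be as in {\rm(a)} or {\rm(b)}, let $N>0$ and $s\ge0$, and suppose that
\begin{equation}\label{apr}
\|q_j\|_{L^\infty(\Omega)}\le N\quad(j=1,2),\qquad \|q_1-q_2\|_{H^s(\Omega)}\le N .
\end{equation}
If $\delta:=\|\Lambda_{q_1,\Gamma}-\Lambda_{q_2,\Gamma}\|_*\le1/2$, then
\begin{equation}\label{estH}
\|q_1-q_2\|_{H^t(\Omega)}\le C|\log\delta|^{-(s-t)},\qquad -1\le t<s .
\end{equation}
If moreover $s>n/2$, then
\begin{equation}\label{estL}
\|q_1-q_2\|_{L^\infty(\Omega)}\le C|\log\delta|^{-(s-n/2)} .
\end{equation}
The constant depends only on $\Omega,\Sigma,N,s$ and, in \eqref{estH}, on $t$.
\end{thm}

The right hand sides are read as $0$ if $\delta=0$. By Sobolev embedding, the hypothesis $\|q_j\|_{H^s}\le N$, $s>n/2$, of \cite{HW16} implies \eqref{apr} with another $N$. The potentials need not agree anywhere on $\partial\Omega$. For $s=0$ we get the rate $|\log\delta|^{-1}$ in $H^{-1}(\Omega)$ for merely bounded potentials. None of these rates can be improved.

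\begin{thm}\label{sharp}
Let $\Omega$ be a bounded Lipschitz domain, $N>0$ and $s\ge0$. Let either
\begin{itemize}
\item[(i)] $X=H^t(\Omega)$ and $\sigma=s-t$, where $-1\le t<s$, or
\item[(ii)] $X=L^\infty(\Omega)$ and $\sigma=s-n/2>0$.
\end{itemize}
There is $c>0$ such that for every $\delta\in(0,1/2]$ one can find real potentials $q_1,q_2$, compactly supported in $\Omega$, with $\|q_j\|_{L^\infty}+\|q_j\|_{H^s}\le N$ and
\[
\|\Lambda_{q_1}-\Lambda_{q_2}\|_{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)}\le\delta,\qquad
\|q_1-q_2\|_X\ge c|\log\delta|^{-\sigma}.
\]
\end{thm}

Thus the modulus of continuity is determined up to constant factors, and the loss of the data on $\Gamma_0$ does not change its order.

There is a corresponding result for the equation $\operatorname{div}(\gamma\nabla u)=0$, whose partial Dirichlet-to-Neumann map is $\Lambda_{\gamma,\Gamma}f=\gamma\partial_\nu u|_\Gamma$, $f\in H_0^{1/2}(\Gamma)$.

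\begin{cor}\label{cor}
Let $\Omega$ be as in {\rm(a)} or {\rm(b)}, $N>1$ and $s\ge2$. Suppose that $\gamma_j\ge N^{-1}$, $\|\gamma_j\|_{W^{2,\infty}(\Omega)}\le N$, $\|\gamma_1-\gamma_2\|_{H^s(\Omega)}\le N$, and
\begin{equation}\label{sameb}
\gamma_1=\gamma_2\ \text{ on }\partial\Omega,\qquad\partial_\nu\gamma_1=\partial_\nu\gamma_2\ \text{ on }\Gamma .
\end{equation}
If $\delta:=\|\Lambda_{\gamma_1,\Gamma}-\Lambda_{\gamma_2,\Gamma}\|_*\le1/2$, then $\|\gamma_1-\gamma_2\|_{H^1(\Omega)}\le C|\log\delta|^{-(s-1)}$ and, for $s>n/2$,
\begin{equation}\label{estg}
\|\gamma_1-\gamma_2\|_{L^\infty(\Omega)}\le C|\log\delta|^{-(s-n/2)},
\end{equation}
with $C=C(\Omega,\Sigma,N,s)$. For $s>n/2+2$ the rate in \eqref{estg} cannot be improved.
\end{cor}

\begin{rem}
The first condition in \eqref{sameb} is imposed on $\Gamma_0$ as well. It is used there to pass from the potentials back to the conductivities.
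\end{rem}

Like \cite{HW16}, we use the reflected complex geometrical optics solutions of \cite{I07}. The gain comes from two changes. First, we estimate the remainders in mean square over all solutions with a given exponential weight, rather than one frequency at a time. Averaging over the phase was used by Haberman and Tataru \cite{HT13}. The same families of exponentials as here, together with averaged Hilbert--Schmidt and trace norms, appear in the full data uniqueness proof of Chen, Jiang, Liu and Tao \cite{CJLT26}. Second, we keep the cross terms created by the reflection, which \cite{HW16} discards by a Riemann--Lebesgue estimate. The data then control differences of values of the Fourier transform of the even extension of $q_1-q_2$, and these differences control the $H^{-1}(\Omega)$ norm. The remaining error is proportional to a norm of $q_1-q_2$ and is absorbed, as in \cite{INUW14} and \cite{IN14}.

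\section{Preliminaries}

We write $x=(x',x_n)$, $x^*=(x',-x_n)$, $f^*(x)=f(x^*)$ and $B_R=\{|x|<R\}$. The space $H^t(\Omega)$ consists of the restrictions of elements of $H^t(\R^n)$; in particular $H^{-1}(\Omega)$ is the dual of $H_0^1(\Omega)$. By \cite{R99}, a bounded Lipschitz domain has a single extension operator that is bounded from $H^t(\Omega)$ to $H^t(\R^n)$ for every real $t$. Splitting the Fourier transform of the extension at $(1+|k|^2)^{1/2}=\lambda$, we obtain for all $\lambda>0$
\begin{align}
\|f\|_{H^t(\Omega)}&\le C\big(\lambda^{t-r}\|f\|_{H^r(\Omega)}+\lambda^{t-s}\|f\|_{H^s(\Omega)}\big),&&r\le t\le s,\label{int1}\\
\|f\|_{L^\infty(\Omega)}&\le C\big(\lambda^{\frac n2-r}\|f\|_{H^r(\Omega)}+\lambda^{\frac n2-s}\|f\|_{H^s(\Omega)}\big),&&r<\tfrac n2<s.\label{int2}
\end{align}

We begin with an inequality of Poincar\'e type on the half line. For $h,\tau>0$ set
\begin{gather*}
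T_h(a,b)=h^{-1}\sqrt{(h^2+a^2)(h^2+b^2)},\\
A(h,\tau)=\{(a,b)\in(0,\infty)^2:\ \tau\le T_h(a,b)\le32\tau\}.
\end{gather*}

\begin{lma}\label{poincare}
There is an absolute constant $C$ such that for all $h,\tau>0$ and $f\in L^2(0,\infty)$
\begin{multline*}
\inf_{c\in\C}\int_0^\infty\frac{|f(a)-c|^2}{h^2+a^2}\dd a\\
\le\frac C{\tau^2}\int_0^\infty|f(a)|^2\dd a+\frac C{\tau h^2}\iint_{A(h,\tau)}|f(a)-f(b)|^2\dd a\dd b .
\end{multline*}
\end{lma}

\begin{proof}
Rescaling $a,b,\tau$ by the factor $h$, we may assume $h=1$. If $\tau\le1$, take $c=0$. Let $\tau>1$, choose the integer $J$ with $4\tau\le2^J<8\tau$, and put
\[
D^2=\tau^{-1}\iint_{A(1,\tau)}|f(a)-f(b)|^2\dd a\dd b .
\]
Let $I_0=(0,1)$ and $I_j=(2^{j-1},2^j)$ for $j\ge1$, and define
\[
d(i,j)=\Big(\frac1{|I_i||I_j|}\int_{I_i}\int_{I_j}|f(a)-f(b)|^2\dd b\dd a\Big)^{1/2}.
\]
This quantity is symmetric, and Minkowski's inequality on $I_i\times I_l\times I_j$ gives $d(i,j)\le d(i,l)+d(l,j)$.

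On $I_i\times I_j$ we have $2^{i+j-2}\le T_1\le2^{i+j+1}$. If $i+j\in\{J,J+1\}$, it follows that $I_i\times I_j\subset A(1,\tau)$. Since also $|I_i||I_j|\ge2^{J-2}\ge\tau$, we get $d(i,j)\le D$ for these pairs. Consequently $d(0,0)\le2d(0,J)\le2D$ and
\[
d(i,i+1)\le d(i,J-i)+d(J-i,i+1)\le2D,\qquad0\le i<J .
\]
Hence $d(j,0)\le2(j+1)D$ for $0\le j\le J$.

Let $c$ be the mean of $f$ over $I_0$. The mean of $|f-c|^2$ over $I_j$ is at most $d(j,0)^2$, so
\[
\int_0^{2^J}\frac{|f(a)-c|^2}{1+a^2}\dd a\le\sum_{j=0}^J2^{2-j}\,4(j+1)^2D^2\le CD^2 .
\]
Comparing $c$ with $f$ on $I_J$ gives $|c|\le D+2^{(1-J)/2}\|f\|_{L^2}$. Therefore
\[
\int_{2^J}^\infty\frac{|f(a)-c|^2}{1+a^2}\dd a\le2^{1-2J}\|f\|_{L^2}^2+2^{1-J}|c|^2\le C\tau^{-2}\|f\|_{L^2}^2+CD^2 .
\]
Adding the two bounds proves the lemma.
\end{proof}

The sets $A(h,\tau)$ arise as follows. Identify $y\in\R^{n-1}\setminus\{0\}$ with $(y,0)\in\R^n$ and let
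\[
Z_y=\{\xi\in\R^n:\ \xi\cdot y=0,\ |\xi|=|y|\}.
\]
This is a sphere of dimension $n-2$, whose surface measure we denote by $\dd S$. Note that $Z_{-y}=Z_y$ and that $e^{(\pm y+i\xi)\cdot x}$ is harmonic for $\xi\in Z_y$.

\begin{lma}\label{average}
Let $\Phi\ge0$ be continuous on $\R^{n-1}\times\R\times\R$ and put
\[
M(y)=\int_{Z_y}\int_{Z_y}\Phi(\xi'+\eta',\xi_n+\eta_n,\xi_n-\eta_n)\dd S(\xi)\dd S(\eta).
\]
Then for every $\tau>0$
\[
\int_{\R^{n-1}}\iint_{A(|k'|,\tau)}\Phi(k',a,b)\dd a\dd b\,\frac{\dd k'}{|k'|^2}\le C_n\tau^{3-n}\sup_{\tau/2\le|y|\le17\tau}M(y).
\]
\end{lma}

\begin{proof}
For functions $P_1,\dots,P_d$ with independent differentials on their common zero set, $\delta_0(P_1)\cdots\delta_0(P_d)$ denotes surface measure on that set divided by $|\mathrm dP_1\wedge\dots\wedge\mathrm dP_d|$. By the coarea formula, these measures obey the usual rules for changes of variables and iterated integration. For fixed $y$,
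\[
\dd S(\xi)=2|y|^2\delta_0(\xi\cdot y)\,\delta_0(|\xi|^2-|y|^2)\dd\xi .
\]
Substitute $\xi+\eta=(k',a)$ and $\xi-\eta=(l',b)$, and take sums and differences of the constraints on $\xi$ and $\eta$. The measure $|y|^{-4}\dd S(\xi)\dd S(\eta)\dd y$ becomes a positive constant times
\begin{multline*}
\delta_0(k'\cdot y)\,\delta_0(l'\cdot y)\,\delta_0(k'\cdot l'+ab)\\
\times\delta_0(|k'|^2+|l'|^2+a^2+b^2-4|y|^2)\dd l'\dd y\dd a\dd b\dd k'.
\end{multline*}
The set $\{k'=0\}$ is null, since for given $y$ and $\xi$ it contains at most two points $\eta$.

Fix $(k',a,b)$ with $h=|k'|>0$. The gradients of the four constraints in $(y,l')$ are $(k',0)$, $(l',y)$, $(0,k')$ and $(-8y,2l')$. They are independent, because $y\ne0$ is orthogonal to $k'$ and $l'$. So we may integrate in $(y,l')$ first. The first factor restricts $y$ to $(k')^\perp\cong\R^{n-2}$ and contributes $h^{-1}$. The next two contribute $(h|y|)^{-1}$ and restrict $l'$ to
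\[
l'=-abh^{-2}k'+z,\qquad z\in\{k',y\}^\perp\cong\R^{n-3}.
\]
The last factor is then $\delta_0(T_h(a,b)^2+|z|^2-4|y|^2)$. Using polar coordinates for $y\in\R^{n-2}$, we find for Borel functions $\chi\ge0$ that
\begin{multline}\label{coarea}
\int_{\R^{n-1}}\chi(|y|)|y|^{-4}M(y)\dd y\\
=c_n\int_{\R^{n+1}}\frac{\Phi(k',a,b)}{|k'|^2}\Big(\int_{\R^{n-3}}\chi(\rho)\rho^{n-5}\dd z\Big)\dd a\dd b\dd k',
\end{multline}
where $\rho=\frac12(T_{|k'|}(a,b)^2+|z|^2)^{1/2}$ and $c_n>0$. For $n=3$ the inner integral means evaluation at $z=0$.

Let $\chi$ be the indicator function of $[\tau/2,17\tau]$. The left side of \eqref{coarea} is at most $C\tau^{n-5}$ times the supremum in the lemma. If $(a,b)\in A(|k'|,\tau)$ and $|z|\le\tau$, then $\tau/2\le\rho\le17\tau$. For such $(a,b)$ the inner integral is thus at least $c\tau^{2n-8}$, and the lemma follows.
\end{proof}

Next we recall Alessandrini's identity \cite{A88}, a consequence of the symmetry of $\Lambda_q$. If $v_j\in H^1(\Omega)$ and $(\Delta-q_j)v_j=0$, then
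\begin{equation}\label{aless}
\int_\Omega(q_1-q_2)v_1v_2\dd x=\langle(\Lambda_{q_1}-\Lambda_{q_2})v_1,v_2\rangle .
\end{equation}
Let $H^1_\Gamma(\Omega)$ be the closure in $H^1(\Omega)$ of the functions vanishing near $\Gamma_0$. Its elements have traces in $H_0^{1/2}(\Gamma)$. With $\delta=\|\Lambda_{q_1,\Gamma}-\Lambda_{q_2,\Gamma}\|_*$, all solutions $v_j\in H^1_\Gamma(\Omega)$ therefore satisfy
\begin{equation}\label{data}
\Big|\int_\Omega(q_1-q_2)v_1v_2\dd x\Big|\le C\delta\|v_1\|_{H^1(\Omega)}\|v_2\|_{H^1(\Omega)} .
\end{equation}

Finally we construct the complex geometrical optics solutions. We use the following result of \cite{SU87} (see also \cite{H96}): if $U$ is a ball, $\zeta\in\C^n$, $\zeta\cdot\zeta=0$ and $|\zeta|\ge1$, then $\Delta+2\zeta\cdot\nabla$ has a linear right inverse on $L^2(U)$ of norm at most $C_U/|\zeta|$. It is important below that one right inverse serves for all $\xi\in Z_y$.

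\begin{lma}\label{cgo}
Let $R,N>0$. There are $\rho_0\ge1$ and $C$, depending only on $n,R,N$, with the following property. If $\|V\|_{L^\infty(B_{R+1})}\le N$ and $\rho=|y|\ge\rho_0$, then $(\Delta-V)u=0$ has solutions
\[
u_\xi(x)=e^{y\cdot x}\big(e^{i\xi\cdot x}+w_\xi(x)\big),\qquad\xi\in Z_y,
\]
in $B_{R+1}$ such that $w_\xi(x)$ is continuous on $Z_y\times\overline{B_R}$ and
\begin{align}
\|u_\xi\|_{H^1(B_R)}&\le Ce^{(R+1)\rho},\label{cgo0}\\
\int_{Z_y}\Big|\int_{B_R}w_\xi f\dd x\Big|^2\dd S(\xi)&\le C\rho^{-2}\|f\|_{L^2(B_R)}^2,&&f\in L^2(B_R),\label{cgo1}\\
\int_{Z_y}|w_\xi(x)|^2\dd S(\xi)&\le C\rho^{n-2},&&x\in B_R .\label{cgo2}
\end{align}
\end{lma}

\begin{proof}
Let $U=B_{R+1}$ and $\Delta_y=e^{-y\cdot x}\Delta e^{y\cdot x}=\Delta+2y\cdot\nabla+\rho^2$. Fix one $\xi_0\in Z_y$ and put $\zeta=y+i\xi_0$. Since $\Delta_y=e^{i\xi_0\cdot x}(\Delta+2\zeta\cdot\nabla)e^{-i\xi_0\cdot x}$, the operator $\Delta_y$ has a right inverse $G_0$ on $L^2(U)$ of norm at most $C/\rho$. For large $\rho$, the operator $G=G_0(I-VG_0)^{-1}$ is a right inverse of $\Delta_y-V$, and
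\begin{equation}\label{G2}
\|Gf\|_{L^2(U)}\le C\rho^{-1}\|f\|_{L^2(U)} .
\end{equation}

Let $f\in L^\infty(U)$ and $x_0\in\overline{B_R}$. The function $W(z)=(Gf)(x_0+z/\rho)$ solves
\[
\Delta W+2\rho^{-1}y\cdot\nabla W+(1-\rho^{-2}V)W=\rho^{-2}f\quad\text{in }B_1,
\]
with $V$ and $f$ evaluated at $x_0+z/\rho$. The coefficients are bounded uniformly in $\rho$. Finitely many applications of the interior $W^{2,p}$ estimate and Sobolev embedding show that $W$ is continuous and $|W(0)|\le C(\|W\|_{L^2(B_1)}+\rho^{-2}\|f\|_{L^\infty})$. Together with \eqref{G2} this gives
\begin{equation}\label{Ginf}
\|Gf\|_{C(\overline{B_R})}\le C\big(\rho^{\frac n2-1}\|f\|_{L^2(U)}+\rho^{-2}\|f\|_{L^\infty(U)}\big).
\end{equation}

Define $w_\xi=G(Ve^{i\xi\cdot x})$. As $\Delta_ye^{i\xi\cdot x}=0$, the function $u_\xi$ is a solution. The continuity follows from \eqref{Ginf}, and \eqref{cgo0} follows from \eqref{G2} and Caccioppoli's inequality.

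For $g\in L^2(Z_y)$ let $Eg(x)=\int_{Z_y}e^{i\xi\cdot x}g(\xi)\dd S(\xi)$. We claim that
\begin{equation}\label{ext}
\|Eg\|_{L^\infty}\le C\rho^{\frac n2-1}\|g\|_{L^2(Z_y)},\qquad\|Eg\|_{L^2(U)}\le C\|g\|_{L^2(Z_y)} .
\end{equation}
The first bound is the Cauchy--Schwarz inequality. For the second, take $0\le\chi\in C_c^\infty(\R^n)$ with $\chi=1$ on $U$. Then
\[
\int\chi|Eg|^2\dd x\le\iint|\hat\chi(\xi-\eta)||g(\xi)||g(\eta)|\dd S(\xi)\dd S(\eta).
\]
A ball of radius $r$ meets $Z_y$ in a set of measure at most $C_nr^{n-2}$, and $\hat\chi$ decays rapidly. Hence $\int_{Z_y}|\hat\chi(\xi-\eta)|\dd S(\eta)\le C$ uniformly in $\xi$ and $y$, and Schur's test proves the claim.

By linearity, $\int_{Z_y}g(\xi)w_\xi\dd S(\xi)=G(VEg)$. By \eqref{G2}--\eqref{ext}, this function has $L^2(U)$ norm at most $C\rho^{-1}\|g\|_{L^2}$ and is bounded on $B_R$ by $C\rho^{n/2-1}\|g\|_{L^2}$. Duality in $g$ gives \eqref{cgo1} and \eqref{cgo2}.
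\end{proof}

\section{Stability estimate for the potential}

Theorem~\ref{main} will follow by interpolation from the next estimate, which requires no smoothness.

\begin{prop}\label{key}
Let $\Omega$ be as in {\rm(a)} or {\rm(b)} and $\|q_j\|_{L^\infty(\Omega)}\le N$. Put $q=q_1-q_2$ and $\delta=\|\Lambda_{q_1,\Gamma}-\Lambda_{q_2,\Gamma}\|_*$. There is $C_0=C_0(\Omega,\Sigma,N)$ such that
\begin{equation}\label{keyest}
\|q\|_{H^{-1}(\Omega)}\le C_0\tau^{-1}\|q\|_{L^2(\Omega)}+C_0e^{C_0\tau}\delta\qquad\text{for all }\tau>0 .
\end{equation}
\end{prop}

\begin{proof}
We start with case (a). After a rigid motion, $\Sigma=\{x_n=0\}$ and $\Omega\subset B_R\cap\{x_n<0\}$. Since $\|q\|_{H^{-1}}\le\|q\|_{L^2}$, it suffices to consider $\tau\ge2\rho_0$. Extend $q_j$ by zero and set
\[
Q_j=q_j+q_j^*,\qquad Q=Q_1-Q_2,\qquad F(k)=\int_{\R^n}Q(x)e^{ik\cdot x}\dd x .
\]

Let $y\in\R^{n-1}$ with $\tau/2\le|y|\le17\tau$. Lemma~\ref{cgo}, applied to $(Q_1,y)$ and to $(Q_2,-y)$, gives solutions
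\[
u_\xi=e^{y\cdot x}(e^{i\xi\cdot x}+w_\xi),\qquad\tilde u_\eta=e^{-y\cdot x}m_\eta,\quad m_\eta=e^{i\eta\cdot x}+\tilde w_\eta,
\]
for $\xi,\eta\in Z_y$. Because $Q_j$ is even, $v_1=u_\xi-u_\xi^*$ and $v_2=\tilde u_\eta-\tilde u_\eta^*$ solve $(\Delta-q_j)v_j=0$ in $\Omega$. An odd function in $H^1(B_R)$ is a limit of functions vanishing near $\Sigma$, so $v_j\in H^1_\Gamma(\Omega)$. Using parity, and the fact that $e^{y\cdot x}$ is even, we compute
\begin{equation}\label{ident}
\int_\Omega qv_1v_2\dd x=\int_{B_R}Qu_\xi v_2\dd x=F(\xi+\eta)-F(\xi+\eta^*)+E_1+E_2,
\end{equation}
where
\[
E_1=\int_{B_R}w_\xi\,Q\,(m_\eta-m_\eta^*)\dd x,\qquad E_2=\int_{B_R}\tilde w_\eta\,Q\,(e^{i\xi\cdot x}-e^{i\xi^*\cdot x})\dd x .
\]
By \eqref{data} and \eqref{cgo0}, the left side of \eqref{ident} is bounded by $Ce^{C\tau}\delta$. For $E_1$ we use \eqref{cgo1} in $\xi$ and then \eqref{cgo2} in $\eta$:
\begin{align*}
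\iint|E_1|^2\dd S(\xi)\dd S(\eta)&\le C\tau^{-2}\int_{B_R}|Q|^2\int_{Z_y}|m_\eta-m_\eta^*|^2\dd S(\eta)\dd x\\
&\le C\tau^{n-4}\|q\|_{L^2}^2 .
\end{align*}
The same bound holds for $E_2$, by \eqref{cgo1} in $\eta$ and because $Z_y$ has measure at most $C\tau^{n-2}$. Thus
\[
\iint|F(\xi+\eta)-F(\xi+\eta^*)|^2\dd S(\xi)\dd S(\eta)\le C\tau^{n-4}\|q\|_{L^2}^2+Ce^{C\tau}\delta^2,
\]
uniformly in $y$. Lemma~\ref{average} with $\Phi=|F(k',a)-F(k',b)|^2$ now yields
\begin{multline}\label{diff}
\int_{\R^{n-1}}\iint_{A(|k'|,\tau)}|F(k',a)-F(k',b)|^2\dd a\dd b\,\frac{\dd k'}{|k'|^2}\\
\le C\tau^{-1}\|q\|_{L^2}^2+Ce^{C\tau}\delta^2 .
\end{multline}
For $k'\ne0$ let
\[
W(k')=\inf_{c\in\C}\int_0^\infty\frac{|F(k',a)-c|^2}{|k'|^2+a^2}\dd a .
\]
Lemma~\ref{poincare} with $h=|k'|$, Plancherel's theorem and \eqref{diff} give
\begin{equation}\label{West}
\int_{\R^{n-1}}W(k')\dd k'\le C\tau^{-2}\|q\|_{L^2}^2+Ce^{C\tau}\delta^2 .
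\end{equation}

The unknown constants $c$ do not affect the $H^{-1}(\Omega)$ norm. Indeed, let $\varphi\in C_c^\infty(\Omega)$ and $\Psi(k)=\int(\varphi+\varphi^*)e^{-ik\cdot x}\dd x$. Both $F$ and $\Psi$ are even in $k_n$. Since $\varphi+\varphi^*$ vanishes on $\Sigma$, we have $\int_0^\infty\Psi(k',a)\dd a=0$ for every $k'$. By Parseval's formula,
\[
\int_\Omega q\varphi\dd x=(2\pi)^{-n}\int_{\R^{n-1}}\int_0^\infty F(k',a)\Psi(k',a)\dd a\dd k' .
\]
In the inner integral we may replace $F$ by $F-c$ for any $c$. The Cauchy--Schwarz inequality, first in $a$ and then in $k'$, shows that
\[
\Big|\int_\Omega q\varphi\dd x\Big|^2\le\int W\dd k'\int|k|^2|\Psi(k)|^2\dd k\le C\|\nabla\varphi\|_{L^2}^2\int W\dd k' .
\]
With \eqref{West} this proves \eqref{keyest} in case (a). The data, and the regularity of $\partial\Omega$, entered only through \eqref{data}.

In case (b) we use the Kelvin transform, following \cite{I07} and \cite{HW16}. Place the origin at a point of $\Sigma\setminus\Gamma_0$, so that $0\notin\overline\Omega$. The inversion $\iota(z)=z/|z|^2$ is a smooth diffeomorphism near $\overline\Omega$ and maps $\Sigma\setminus\{0\}$ onto a hyperplane $\tilde\Sigma$. The bounded domain $\tilde\Omega=\iota(\Omega)$ does not meet $\tilde\Sigma$, and $\partial\tilde\Omega\cap\tilde\Sigma=\iota(\Gamma_0)$. Put
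\[
\tilde v(z)=|z|^{2-n}v(\iota z),\qquad\tilde q_j(z)=|z|^{-4}q_j(\iota z),\qquad\tilde q=\tilde q_1-\tilde q_2 .
\]
The map $v\mapsto\tilde v$ is an isomorphism of $H^1_\Gamma(\Omega)$ onto $H^1_{\iota(\Gamma)}(\tilde\Omega)$, and $(\Delta-q_j)v=0$ if and only if $(\Delta-\tilde q_j)\tilde v=0$. The Jacobian of $\iota$ has absolute value $|z|^{-2n}$, so
\[
\int_{\tilde\Omega}\tilde q\,\tilde v_1\tilde v_2\dd z=\int_\Omega qv_1v_2\dd x .
\]
Hence \eqref{data} holds in $\tilde\Omega$ with the same $\delta$ and another $C$, and case (a) gives \eqref{keyest} for $\tilde q$. Composition with $\iota$ and multiplication by $|z|^{-4}$ change the $L^2$ and $H^{-1}$ norms by bounded factors. This proves \eqref{keyest} for $q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{int1} with $r=-1$, $t=0$ and $\lambda=\kappa\tau$,
\[
C_0\tau^{-1}\|q\|_{L^2}\le C\kappa\|q\|_{H^{-1}}+C\kappa^{-s}\tau^{-s-1}\|q\|_{H^s}.
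\]
Fix $\kappa>0$ with $C\kappa\le1/2$. The first term is then absorbed in \eqref{keyest}, and
\begin{equation}\label{absorbed}
\|q\|_{H^{-1}}\le C\tau^{-s-1}\|q\|_{H^s}+Ce^{C_0\tau}\delta,\qquad\tau>0 .
\end{equation}
If $\delta=0$, let $\tau\to\infty$. Otherwise take $\tau=|\log\delta|/(2C_0)$, so that $e^{C_0\tau}\delta=\delta^{1/2}$. This gives $\|q\|_{H^{-1}}\le C|\log\delta|^{-s-1}$. Now \eqref{estH} and \eqref{estL} follow from \eqref{int1} and \eqref{int2} with $r=-1$ and $\lambda=|\log\delta|$.
\end{proof}

\begin{rem}
Let $\Omega=(-\pi,\pi)^n$ and $\|q_j\|_{L^\infty}\le N$. Suppose that $q=q_1-q_2$ is periodic and analytic, with Fourier coefficients bounded by $Ne^{-c|k|}$. For full data, \cite[Theorem~1.2]{LST26} bounds the low Fourier modes of $q$ by $C\exp(-c'|\log\delta|^{2/n})$. Proposition~\ref{key} improves this to a H\"older estimate, even if one face of the cube is inaccessible. Indeed, \eqref{absorbed} with $s=1$ and \eqref{int1} give $\|q\|_{L^2}\le C\tau^{-1}\|q\|_{H^1}+Ce^{C\tau}\delta$. Splitting the Fourier series gives $\|q\|_{H^1}\le C\lambda\|q\|_{L^2}+Ce^{-c\lambda/2}$ for $\lambda\ge1$. Taking $\tau$ to be a large multiple of $\lambda$, we get $\|q\|_{L^2}\le Ce^{-c\lambda/2}+Ce^{C\lambda}\delta$. Hence $\|q\|_{L^2}\le C\delta^\theta$ for some $\theta\in(0,1)$.
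\end{rem}

\section{Stability estimate for the conductivity}

Here we prove the estimates in Corollary~\ref{cor}. Let $\alpha_j=\sqrt{\gamma_j}$, $\gamma=\gamma_1-\gamma_2$ and
\[
q_j=\frac{\Delta\alpha_j}{\alpha_j}=\frac{\Delta\gamma_j}{2\gamma_j}-\frac{|\nabla\gamma_j|^2}{4\gamma_j^2}.
\]
Then $\|q_j\|_{L^\infty}\le C$ and $\|q_1-q_2\|_{L^2}\le C\|\gamma\|_{H^2}$. The substitution $u\mapsto\alpha_ju$ turns the conductivity equation into \eqref{bvp}. So $0$ is not a Dirichlet eigenvalue of $\Delta-q_j$, and
\[
\Lambda_{q_j,\Gamma}f=\alpha_j^{-1}\Lambda_{\gamma_j,\Gamma}(\alpha_j^{-1}f)+\alpha_j^{-1}(\partial_\nu\alpha_j)f .
\]
By \eqref{sameb} it follows that $\|\Lambda_{q_1,\Gamma}-\Lambda_{q_2,\Gamma}\|_*\le C\delta$.

As in \cite{A88}, consider $g=\log(\alpha_1/\alpha_2)$. It belongs to $H_0^1(\Omega)$ by \eqref{sameb}, and
\[
\operatorname{div}(\alpha_1\alpha_2\nabla g)=\alpha_2\Delta\alpha_1-\alpha_1\Delta\alpha_2=\alpha_1\alpha_2(q_1-q_2).
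\]
Testing with $g$ gives $\|g\|_{H^1}\le C\|q_1-q_2\|_{H^{-1}}$. Since $\gamma=\gamma_2(e^{2g}-1)$ and $g$ is bounded, Proposition~\ref{key} implies
\[
\|\gamma\|_{H^1}\le C\tau^{-1}\|\gamma\|_{H^2}+Ce^{C_0\tau}\delta .
\]
We apply \eqref{int1} with $r=1$, $t=2$ and $\lambda=\kappa\tau$, and absorb as before. The result is $\|\gamma\|_{H^1}\le C\tau^{1-s}+Ce^{C_0\tau}\delta$. The choice $\tau=|\log\delta|/(2C_0)$ gives the $H^1$ estimate, and \eqref{int2} with $r=1$ and $\lambda=|\log\delta|$ gives \eqref{estg}.

\section{Optimality of the exponents}

It remains to prove Theorem~\ref{sharp} and the last assertion of Corollary~\ref{cor}. A translation and a dilation change all norms by bounded factors, so we assume $\overline{B_4}\subset\Omega$. Let $\eps_0=\frac12\min\{1,\lambda_1\}$, where $\lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$ in $\Omega$. All potentials in this section are real, are supported in $\overline{B_1}$, and satisfy $\|q\|_{L^\infty}\le\eps_0$. Their Dirichlet problems in $\Omega$ and in $B_2$ are then uniquely solvable, with uniform bounds. We write $\Lambda_q'$ for the Dirichlet-to-Neumann map of $B_2$.

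The first lemma expresses the decay of high spherical harmonics on which \cite{M01} is based.

\begin{lma}\label{small}
If $\langle(\Lambda_{q_1}'-\Lambda_{q_2}')f,g\rangle=0$ for all spherical harmonics $f,g$ of degree less than $m$, then
\[
\|\Lambda_{q_1}-\Lambda_{q_2}\|_{H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)}\le C_12^{-m},\qquad C_1=C_1(\Omega).
\]
\end{lma}

\begin{proof}
Let $u_j\in H^1(\Omega)$ solve $(\Delta-q_j)u_j=0$. Then $u_j$ is harmonic in $1<|x|<4$. The coefficient $c(r)$ of $u_j(r\,\cdot)$ along a spherical harmonic of degree $\ell$ satisfies
\[
c''+(n-1)r^{-1}c'-\ell(\ell+n-2)r^{-2}c=0,\qquad1<r<4 .
\]
By the maximum principle, $|c(r)|\le|c(4)|(r/4)^\ell+|c(1)|r^{2-n-\ell}$. In particular $|c(2)|\le2^{-\ell}(|c(1)|+|c(4)|)$. By the trace theorem on $\partial B_1$ and $\partial B_4$, the part of $u_j|_{\partial B_2}$ of degree at least $m$ has $H^{1/2}$ norm at most $C2^{-m}\|u_j\|_{H^1(\Omega)}$. Using \eqref{aless} in $\Omega$ and in $B_2$, and then the hypothesis, we obtain
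\[
|\langle(\Lambda_{q_1}-\Lambda_{q_2})u_1,u_2\rangle|=|\langle(\Lambda_{q_1}'-\Lambda_{q_2}')u_1,u_2\rangle|\le C2^{-m}\|u_1\|_{H^1}\|u_2\|_{H^1}.
\]
Since $\|u_j\|_{H^1(\Omega)}\le C\|u_j\|_{H^{1/2}(\partial\Omega)}$, the lemma follows.
\end{proof}

Given $\delta\in(0,1/2]$, the least integer $m\ge1$ with $C_12^{-m}\le\delta$ satisfies $m\le C|\log\delta|$. It is therefore enough to construct, for every $m\ge1$, potentials that obey the a priori bounds and the hypothesis of Lemma~\ref{small} and have $\|q_1-q_2\|_X\ge cm^{-\sigma}$.

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(i)}]
We take the real part of a potential of the type used in the complex example of \cite{M01}, and compare it with its negative rather than with zero. Let $\theta$ be the polar angle in the $(x_1,x_2)$ plane. Fix a nonzero real $\chi\in C_c^\infty(B_1\setminus\{x_1=x_2=0\})$ independent of $\theta$, and put
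\[
f_m=\chi\cos(2m\theta),\qquad q_1=\eps m^{-s}f_m,\qquad q_2=-q_1 .
\]
We have $\|f_m\|_{L^2}=2^{-1/2}\|\chi\|_{L^2}$ and $\|f_m\|_{H^r}\le C_rm^r$ for $r\ge0$. Thus the a priori bounds hold for a small $\eps$ independent of $m$. Also $\|f_m\|_{H^{-1}}\le C/m$, because $f_m=(2m)^{-1}\partial_\theta(\chi\sin2m\theta)$. By \eqref{int1},
\[
c\le\|f_m\|_{L^2}\le C\lambda^{-t}\|f_m\|_{H^t}+\begin{cases}C\lambda/m,&t\ge0,\\ Cm/\lambda,&t<0.\end{cases}
\]
Choosing $\lambda$ as a suitable multiple of $m$ gives $\|f_m\|_{H^t}\ge cm^t$. Hence $\|q_1-q_2\|_{H^t}\ge cm^{t-s}$.

Let $\mathcal R$ be the rotation $\theta\mapsto\theta+\pi/(2m)$. It interchanges $q_1$ and $q_2$, so $L=\Lambda_{q_1}'-\Lambda_{q_2}'$ satisfies
\[
\langle L(f\circ\mathcal R),g\circ\mathcal R\rangle=-\langle Lf,g\rangle .
\]
The polynomials of degree less than $m$ are spanned by monomials in $x_1\pm ix_2,x_3,\dots,x_n$. For two such monomials, $f\circ\mathcal R=e^{i\pi j/(2m)}f$ and $g\circ\mathcal R=e^{i\pi j'/(2m)}g$ with $|j|,|j'|<m$. Since $e^{i\pi(j+j')/(2m)}\ne-1$, we get $\langle Lf,g\rangle=0$, as required.
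\end{proof}

For the $L^\infty$ norm we need a potential that concentrates at a point. We take a radial bump and correct it by a polynomial times a fixed weight. Let $s>n/2$, fix an even integer $M\ge2s$, and set
\[
\omega(x)=(1-|x|^2)_+^M,\qquad\|p\|_\omega^2=\int_{B_1}|p|^2\omega\dd x .
\]
We denote the corresponding real Hilbert space by $L^2_\omega$.

\begin{lma}\label{bernstein}
There is $C_2$ such that for all $m\ge1$ and all polynomials $p$ of degree at most $2m$
\[
\|\omega p\|_{H^s(\R^n)}\le C_2m^s\|p\|_\omega,\qquad\|\omega p\|_{L^\infty}\le C_2m^{n/2}\|p\|_\omega .
\]
\end{lma}

\begin{proof}
The orthogonal polynomials $P_d$ for the weight $(a^2-t^2)^\mu$ on $(-a,a)$ satisfy Gegenbauer's equation
\[
-\big((a^2-t^2)^{\mu+1}P_d'\big)'=d(d+2\mu+1)(a^2-t^2)^\mu P_d .
\]
Expanding in this basis, we see that every polynomial $P$ of degree at most $d$ satisfies
\[
\int_{-a}^a(a^2-t^2)^{\mu+1}|P'|^2\dd t\le d(d+2\mu+1)\int_{-a}^a(a^2-t^2)^\mu|P|^2\dd t .
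\]
Applying this repeatedly on the chords of $B_1$ parallel to the axes gives
\[
\int_{B_1}(1-|x|^2)^{M+|\beta|}|\partial^\beta p|^2\dd x\le C_\beta m^{2|\beta|}\|p\|_\omega^2 .
\]
If $\beta\le\alpha$ and $|\alpha|\le M/2$, then $|\partial^{\alpha-\beta}\omega|^2\le C(1-|x|^2)^{M+|\beta|}$ in $B_1$. Leibniz' rule now yields $\|\omega p\|_{H^j(\R^n)}\le Cm^j\|p\|_\omega$ for $j=0$ and $j=M/2$. Both claims follow from the versions of \eqref{int1} and \eqref{int2} on $\R^n$, with $\lambda=m$.
\end{proof}

The next lemma is a form of the classical transformation operator of Sturm--Liouville theory \cite{M86}. We include the short proof.

\begin{lma}\label{transform}
Let $q$ be radial and continuous on $\overline{B_1}$, with $\|q\|_{L^\infty}\le1$. For each integer $\ell\ge0$ the problem
\begin{equation}\label{ode}
\psi''+(2\ell+n-1)r^{-1}\psi'=q\psi,\qquad\psi(0)=1,\quad\psi'(0)=0,
\end{equation}
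has a solution $\psi_\ell\in C^1[0,1]$ with $|\psi_\ell-1|\le\|q\|_{L^\infty}/n$. Moreover, there is an operator $K_q$ on $L^2_\omega$, independent of $\ell$, such that
\[
(I+K_q)|x|^{2\ell}=|x|^{2\ell}\psi_\ell(|x|),\qquad\|K_q\|\le\|q\|_{L^\infty}.
\]
The map $q\mapsto K_q$ is continuous from the uniform norm to the operator norm.
\end{lma}

\begin{proof}
For $0<r,t\le1$ consider the equation
\[
k(r,t)=\int_0^r\rho\,q(t\rho)\dd\rho+\int_0^r\rho\int_t^1q(a\rho)\,k(a\rho,t/a)\,\frac{\dd a}a\dd\rho
\]
in the space of Borel functions with finite norm $\sup r^{-2}|k(r,t)|$. The first term has norm at most $\|q\|_{L^\infty}/2$, and the linear operator in the second has norm at most $\|q\|_{L^\infty}/8$. The Neumann series gives a solution that depends continuously on $q$ and satisfies $|k|\le\|q\|_{L^\infty}$.

Let $\mu=2\ell+n-1$ and $\psi_\ell(r)=1+\int_0^1t^\mu k(r,t)\dd t$. Multiply the equation by $t^\mu$, integrate in $t$, and substitute $t=at'$ in the last term. We find
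\begin{equation}\label{volterra}
\psi_\ell(r)=1+\int_0^r\rho\int_0^1a^\mu q(a\rho)\psi_\ell(a\rho)\dd a\dd\rho,
\end{equation}
which is the integrated form of \eqref{ode}. Define
\[
K_qp(x)=\int_0^1t^{n-1}k(|x|,t)\,p(tx)\dd t .
\]
This operator acts on $|x|^{2\ell}$ as stated. Since $\omega(x)\le\omega(tx)$, we have $\|p(t\,\cdot)\|_\omega\le t^{-n/2}\|p\|_\omega$. Thus $\|K_q\|\le\frac2n\sup|k|$. The same bound for the difference of two kernels gives the continuity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}{\rm(ii)}]
Let $\mathcal P$ be the real span of $|x|^{2\ell}$, $0\le\ell<m$. Let $\Pi$ be the orthogonal projection of $L^2_\omega$ onto $\mathcal P$, and let $\mathcal B=\{p\in\mathcal P:\|p\|_\omega\le3\}$. Fix a real radial $\varphi_0\in C_c^\infty(B_1)$ with
\[
\|\varphi_0\|_{L^2}=1,\qquad\varphi_0(0)\ge3C_2+1,
\]
and put $\varphi(x)=m^{n/2}\varphi_0(mx)$, so that $\|\varphi\|_\omega\le1$. For $p\in\mathcal B$ define
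\[
q^p=\eps m^{-s}\omega\,(\varphi+p).
\]
By Lemma~\ref{bernstein},
\begin{equation}\label{qp}
\|q^p\|_{L^\infty}+\|q^p\|_{H^s(\R^n)}\le C\eps,\qquad q^p(0)\ge\eps m^{\frac n2-s},
\end{equation}
with $C$ independent of $m$ and $p$. Fix $\eps>0$ with $C\eps\le\min\{N,\eps_0\}$. Then $\|K_{q^p}\|\le1/2$.

Write $K^{\mathsf T}$ for the adjoint of $K$ in $L^2_\omega$. The map
\[
p\longmapsto-\Pi\big(\varphi+K_{q^p}^{\mathsf T}(\varphi+p)\big)
\]
is continuous on $\mathcal B$, and its values have norm at most $1+\frac12(1+3)=3$. By Brouwer's theorem it has a fixed point $p\in\mathcal B$. Let $q=q^p$. The fixed point equation says that $\varphi+p$ is orthogonal to $(I+K_q)\mathcal P$ in $L^2_\omega$, that is,
\begin{equation}\label{moments}
\int_0^1q(r)\psi_\ell(r)\,r^{2\ell+n-1}\dd r=0,\qquad0\le\ell<m .
\end{equation}

Continue $\psi_\ell$ to $r>1$ by \eqref{ode}. If $H\ne0$ is a homogeneous harmonic polynomial of degree $\ell$, then $H(x)\psi_\ell(|x|)$ solves $(\Delta-q)u=0$. Uniqueness for the Dirichlet problem in $B_2$ shows that $\psi_\ell(2)\ne0$. For any homogeneous harmonic polynomial $\tilde H$, \eqref{aless} gives
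\[
\psi_\ell(2)\,\langle(\Lambda_q'-\Lambda_0')H,\tilde H\rangle=\int_{B_1}q\,\psi_\ell\,H\tilde H\dd x .
\]
If the degrees differ, the integral vanishes by orthogonality on spheres. If both equal $\ell<m$, it vanishes by \eqref{moments}. Hence $q_1=q$ and $q_2=0$ satisfy the hypothesis of Lemma~\ref{small}, and \eqref{qp} completes the proof.
\end{proof}

\begin{proof}[Proof of the last assertion of Corollary~\ref{cor}]
Let $s>n/2+2$, and let $q$ be the potential just constructed, with $s-2$ in place of $s$. By \eqref{volterra} and \eqref{moments} with $\ell=0$, we have $\psi_0'(1)=0$, so $\psi_0$ is constant for $r\ge1$. Also $|\psi_0-1|\le1/6$. The function $\beta(x)=\psi_0(|x|)/\psi_0(1)-1$ is therefore supported in $\overline{B_1}$ and satisfies
\[
|\beta|\le\tfrac12,\qquad\Delta\beta=q(1+\beta)\quad\text{in }\R^n .
\]
Since $s-2>n/2$, multiplication by $q$ has norm at most $C_r\eps$ on $H^r$ for $0\le r\le s-2$. Iterating elliptic regularity gives $\beta\in H^s$, and
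\[
\|\beta\|_{H^s}\le C\|\Delta\beta\|_{H^{s-2}}\le C\eps(1+\|\beta\|_{H^s}).
\]
For small $\eps$, independent of $m$, we get $\|\beta\|_{H^s}\le C\eps$. Then $\gamma_1=(1+\beta)^2$ and $\gamma_2=1$ satisfy the a priori assumptions of the corollary. Both equal $1$ near $\partial\Omega$, so their Dirichlet-to-Neumann maps are those of the potentials $q$ and $0$. These differ by at most $C_12^{-m}$.

Finally, \eqref{qp} and a smooth splitting of $\beta$ at frequency $\lambda$ give
\[
\tfrac12\eps m^{\frac n2+2-s}\le\|\Delta\beta\|_{L^\infty}\le C\lambda^2\|\beta\|_{L^\infty}+C\eps\lambda^{\frac n2+2-s}.
\]
Taking $\lambda$ to be a large multiple of $m$, we conclude that
\[
\|\gamma_1-\gamma_2\|_{L^\infty}\ge\|\beta\|_{L^\infty}\ge cm^{-(s-n/2)} .\qedhere
\]
\end{proof}

\end{document}
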